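\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\op{\mathrm{op}}
\def\Mat{\mathrm{Mat}}

\title{On the reversibility of free convolution powers\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a selfadjoint $d$-tuple which generates a tracial von Neumann algebra $A$ and has distribution $\mu$. The power $\mu^{\boxplus t}$ is realized by compressing $X$ with a free projection $p$ of trace $1/t$. We show that in several variables this operation can often be undone at the level of operators. There is a critical time $\theta(\mu)$ before which $pXp$ generates the whole corner $p(A*\bC^2)p$. If $A$ is diffuse, then $\theta(\mu)\le (d+1)/2$, and after the critical time the generated subalgebra has infinite index. The bound is attained for every odd $d$.

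We prove that $\theta(\mu)>1$ whenever the relations of $X$ satisfy a linear rigidity condition. This condition is also necessary for finitely presented algebras with vanishing first $L^2$-cohomology. For the generators of a group, $\theta(\mu)>1$ if and only if the Cayley graph has no cut vertex. For an atomless measure on $\bR^d$, it holds if and only if the measure is not carried by a line or a plane conic.

As consequences, a single free convolution semigroup can generate continuum many non-isomorphic II$_1$ factors, and $n$ free atomless variables with distinct laws are functions of their first $2n-1$ power sums.
\end{abstract}

\section{Introduction}

\textbf{1.1 The critical time.}

Belinschi and Nica \cite{BN1} combined free and Boolean convolution powers into the semigroup $\mathbb{B}_t(\mu)=(\mu^{\boxplus(1+t)})^{\uplus 1/(1+t)}$. They related it to the free Brownian motion and showed that every orbit becomes freely infinitely divisible in finite time. In \cite{BN2} they extended this to tuples. Their results concern distributions, and on distributions the map $\mu\mapsto\mu^{\boxplus t}$ is injective. In several variables a distribution amounts to an operator algebra with marked generators, so one can also ask what the evolution does to the operators. The main finding of this paper is that it often loses nothing at all until a critical time.

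Throughout, $X=(X_1,\dots,X_d)$ is a tuple of selfadjoint operators, not all scalar, generating a von Neumann algebra $A$ with a faithful normal tracial state $\tau$. We write $\cA$ for the unital algebra generated by $X$, and $\mu$ for the joint distribution of $X$. For $t>1$ let $P_t=A*\bC^2$, where $\bC^2$ is spanned by projections $p$ and $q=1-p$ with $\tau(p)=1/t$. Put
\[
M_t=pP_tp,\qquad N_t=W^*(pX_1p,\dots,pX_dp)\subseteq M_t .
\]
By \cite{NS}, the tuple $(t\,pX_ip)_i$ has distribution $\mu^{\boxplus t}$ with respect to the trace $t\tau$. So $N_t$ is the von Neumann algebra of $\mu^{\boxplus t}$.

The algebra $M_t$ is generated by all the $pap$, $a\in\cA$. Hence $N_t=M_t$ means that the corner of every polynomial in $X$ is a function of the corner of $X$ itself. For an integer $t=n$ and free copies $X^{(1)},\dots,X^{(n)}$ of $X$, it means that every sum $\sum_k f(X^{(k)})$ is a function of $\sum_k X^{(k)}$. In this case we say that $\mu$ is \emph{reversible at time $t$}.

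\begin{thm}
There is a number $\theta(\mu)\in[1,\infty]$ such that $N_t=M_t$ for $1<t<\theta(\mu)$ and $N_t\ne M_t$ for $t>\theta(\mu)$. If $A$ is diffuse, then
\[
\theta(\mu)\le \frac{d+1}{2},
\]
and whenever $N_t\neq M_t$ the inclusion has infinite index, that is, it has no finite Pimsner--Popa basis.
\end{thm}

We call $\theta(\mu)$ the \emph{critical time} of $\mu$. It depends only on the span of $1,X_1,\dots,X_d$. For one atomless variable it equals $1$, so the phenomenon is not seen in the setting of \cite{BN1}.

When $A$ is diffuse and hyperfinite, $M_t$ is the interpolated free group factor $L(F_{2t-1})$. The bound $2t-1\le d$ is then the one that invariance of free entropy dimension would predict. That invariance is now known to fail \cite{OA,Sh}. Our proof uses instead a smoothing effect in the parameter $t$.

\medskip
\noindent\textbf{1.2 Relation to the algebraic relations of $X$.}

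Let $\cU$ be the algebra of operators affiliated with $A$. We view the algebraic tensor product $\cU\otimes\cU$ as a bimodule, with $a(\xi\otimes\eta)b=a\xi\otimes\eta b$. For $T\in(\cU\otimes\cU)^d$, linearize a non-commutative polynomial $r$ at $X$ by the rule
\[
d(x_{i_1}\cdots x_{i_n})(T)=\sum_{k=1}^n X_{i_1}\cdots X_{i_{k-1}}\,T_{i_k}\,X_{i_{k+1}}\cdots X_{i_n}.
\]

\begin{defn}
The tuple $T$ is \emph{of first order} if every $T_i$ lies in $\cU\otimes1+1\otimes\cU$. It is \emph{trivial} if there is $c\in\bC$ with $T_i=c(X_i\otimes 1-1\otimes X_i)$ for all $i$. We say that $X$ is \emph{rigid} if there are finitely many polynomials $r_\nu$ with $r_\nu(X)=0$ such that every first order solution of the system $dr_\nu(T)=0$ is trivial.
\end{defn}

\begin{thm}
{\rm (1)} If $X$ is rigid, then $\theta(\mu)>1$.

{\rm (2)} Suppose that $\cA$ is finitely presented and that every derivation from $\cA$ to the operators affiliated with $A\bar\otimes A^{\op}$ is inner. Then $\theta(\mu)>1$ if and only if $X$ is rigid.
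\end{thm}

The hypothesis on derivations says that the first $L^2$-cohomology of $\cA$, in the form used in \cite{Th}, vanishes. For groups and for atomless classical measures we obtain complete answers with no such hypothesis.

\begin{thm}
{\rm (1)} Let $G$ be a nontrivial group and let $S\not\ni e$ be a finite symmetric generating set. Let $X$ be a selfadjoint basis of $\mathrm{span}\{u_g: g\in S\}\subseteq L(G)$. Then $\theta(\mu)>1$ if and only if the Cayley graph of $(G,S)$ has no cut vertex. This holds for every $S$ if and only if $G$ is neither infinite cyclic nor a nontrivial free product.

{\rm (2)} Let $\mu$ be an atomless compactly supported probability measure on $\bR^d$, and let $X$ be the tuple of coordinate functions. Then $\theta(\mu)>1$ if and only if $\mu$ is not carried by a line or by a (possibly degenerate) plane conic. For $1<t<\theta(\mu)$ one has $N_t\cong L(F_{2t-1})$.
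\end{thm}

All the factors in (2) are isomorphic, by \cite{OA}. For groups the outcome can be the opposite.

\begin{cor}
Let $G$ be an infinite i.c.c.\ group with property {\rm (T)}, and let $X$ be as in Theorem {\rm 3(1)}. Then $\theta(\mu)>1$. If $s,t\in(1,\theta(\mu))$ and $N_s\cong N_t$, then $s/t$ is in the fundamental group of $L(G)$. In particular, the distributions $\mu^{\boxplus t}$ generate continuum many non-isomorphic {\rm II}$_1$ factors.
\end{cor}

\medskip
\noindent\textbf{1.3 Relation to free power sums.}

For $n$ commuting variables, the first $n$ power sums determine all the others, and they do not determine the order of the variables. Both facts change in the free setting.

\begin{thm}
Let $x_1,\dots,x_n$, $n\ge2$, be free bounded selfadjoint variables with atomless laws. Put $\sigma_k=x_1^k+\dots+x_n^k$ and $N=W^*(\sigma_1,\dots,\sigma_{2n-1})$.

{\rm (1)} $N$ contains every $\sigma_k$.

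{\rm (2)} $N=W^*(x_1,\dots,x_n)$ if and only if the $n$ laws are pairwise distinct.

{\rm (3)} If the laws are all equal, then $W^*(\sigma_1,\dots,\sigma_{2n-2})\ne N$. Moreover, the tuple $(x_1,x_1^2,\dots,x_1^{2n-1})$ has critical time exactly $n$, so the bound in Theorem {\rm 1} is attained.
\end{thm}

\begin{center}
\begin{tabular}{|l|c|}\hline
Tuple & Critical time\\ \hline
One atomless variable, or one atomless unitary & $1$\\
Free generators of a free group & $1$\\
Atomless normal operator with spectrum on no conic & in $(1,3/2]$\\
Generating set $S$ of a one-ended group & in $(1,(|S|+1)/2]$\\
$(x,x^2,\dots,x^{2n-1})$ with $x$ atomless & $n$\\
One projection & $\infty$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 1.} Some critical times.
\end{center}

\medskip
\noindent\textbf{1.4 Earlier work, and organization of the paper.}

The closest operator-algebraic work is that of Anshelevich and Mashburn \cite{AM}. They give a Fock representation of free convolution powers and compute von Neumann algebras arising from it. The model in Section 2.3 is a version of theirs. Our question concerns the subalgebra generated by the given finite tuple, and we know of no earlier treatment of it. The time independence in Proposition \ref{prop:P} is in the spirit of the free Appell polynomials of \cite{An}. The derivation $\delta$ used below is Voiculescu's liberation derivation \cite{Vo}. Approximate recovery of one variable from a free sum is studied in \cite{FNS}.

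For matrices, Koiran \cite{Ko} proved by linear algebra that commuting extensions of three or more matrices are unique under rank conditions; see also \cite{KMW}. Theorem 2(1) is a relative of that result for arbitrary relations. The exceptional role of conics is familiar from the rigidity of bipartite frameworks \cite{BR}. The proof of Theorem 4(1) is the classical flat extension argument for Hankel matrices, applied to the Vandermonde matrix of \cite{GGRW}. For $n=2$, rational formulas for the power sums appear in \cite{AMY}.

We do not compute $\theta(\mu)$ in general, and we do not have an algebraic test for $\theta(\mu)>1$ that applies to every tuple.

Section 2 collects background. Section 3 proves Theorems 1 and 2. Section 4 proves Theorem 3 and the Corollary, and Section 5 proves Theorem 4.

\section{Background and notations}

\textbf{2.1 Affiliated operators.}

For a tracial von Neumann algebra $B$, let $\cU(B)$ be the $*$-algebra of affiliated operators, so that $\cU=\cU(A)$. Trace-preserving embeddings extend to these algebras. A square matrix over $B$ with zero kernel is invertible over $\cU(B)$.

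Given $\xi_1,\dots,\xi_k\in\cU(B)$, the element $w=(1+\sum\xi_j\xi_j^*)^{-1}$ is invertible in $\cU(B)$, and all the $w\xi_j$ are bounded. Clearing denominators in this way shows that $\cU(B)\otimes\cU(B)^{\op}$ embeds in $\cU(B\bar\otimes B^{\op})$. We omit the superscript from elements. Then the bimodule operation $T\mapsto aTb$ is left multiplication by $a\otimes b$, and inner derivations have the form $a\mapsto(a\otimes1-1\otimes a)\lambda$.

A bar denotes the class of an element in $\bar\cU=\cU/\bC1$. The kernel of $\cU\otimes\cU\to\bar\cU\otimes\bar\cU$ is $\cU\otimes1+1\otimes\cU$.

\medskip
\noindent\textbf{2.2 Free products.}

We write $a^\circ=a-\tau(a)$ and $A^\circ=\ker\tau\cap A$. Alternating centered words in $A$ and $\bC^2$ of different patterns are orthogonal, and within one pattern the inner product is the tensor product one. The algebra $\mathrm{alg}(A,p)$ is the algebraic free product of $A$ and $\bC^2$.

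By \cite{NS}, the joint free cumulants of $(t\,pap)_{a\in\cA}$ in $M_t$ are $t$ times those of $(a)_{a\in\cA}$. This gives the description of integer times in Section 1.1.

For an inclusion $D\subseteq P$, the amalgamated free product $P*_DP$ contains two copies $x$ and $x'$ of each $x\in P$. They satisfy $\|x-x'\|_2^2=2\|x-E_Dx\|_2^2$. So $x=x'$ exactly when $x\in D$.

\medskip
\noindent\textbf{2.3 The Fock model.}

Let $\cT=\bC\Omega\oplus\bigoplus_{k\ge1}(A^\circ)^{\otimes k}$, with algebraic sums and tensor products. Define $W_t:\cT\to M_t$ by
\[
W_t(\Omega)=p,\qquad W_t(a_1\otimes\dots\otimes a_k)=t^k\,p\,a_1p^\circ a_2\cdots p^\circ a_k\,p .
\]
Its range is $p\,\mathrm{alg}(A,p)\,p$. We have $\|p\|_2^2=1/t$ and $\|p^\circ\|_2^2=(t-1)/t^2$. So by freeness the squared $L^2(M_t,t\tau)$-norm of $W_t(f)$ is
\begin{equation}\label{norm}
\|f\|_t^2:=|f_0|^2+\sum_{k\ge1}t(t-1)^{k-1}\|f_k\|_2^2 ,
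\end{equation}
where $f_k$ is the component of degree $k$. Thus $L^2(M_t)$ is the completion of $(\cT,\|\cdot\|_t)$.

For $x\in A^\circ$ define operators on $\cT$ by
\[
\ell(x)f=x\otimes f,\qquad \Lambda(x)(a\otimes f)=(xa)^\circ\otimes f,\qquad C(x)(a\otimes f)=\tau(xa)f,
\]
with $\Lambda(x)\Omega=C(x)\Omega=0$ and $a\otimes\Omega=a$. Let $\Pi$ be the projection onto $\bC\Omega$. Substitute $p=p^\circ+1/t$ in the middle of $pxp\,a_1\cdots$, and use $pp^\circ=(1-1/t)p$. This shows that, under $W_t$, left multiplication by $t\,pxp$ is
\begin{equation}\label{fock}
\ell(x)+\Lambda(x)+(t-1+\Pi)\,C(x).
\end{equation}
The last term is the adjoint of $\ell(x^*)$ for the norm \eqref{norm}. Since $\|\ell(x)\|\le\sqrt t\,\|x\|_2$ and $\|\Lambda(x)\|\le\|x\|$, we get
\begin{equation}\label{small}
\|pxp\|\le3\sqrt{\tau(p)}\,\|x\|,\qquad x\in A^\circ .
\end{equation}
This estimate applies to any projection free from $A$, and in particular to $q$.

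\begin{remark}
Formula \eqref{fock} is an operator form of the relation between free and Boolean powers in \cite{BN1,BN2}. Let $X$ be centered. Deleting $\Pi$ gives the usual Fock model of $\mathbb{B}_1(\mu)^{\boxplus(t-1)}$. Restoring $\Pi$ takes the Boolean power of exponent $t/(t-1)$.
\end{remark}

\section{Proof of Theorems 1 and 2}

The starting point is that the polynomials in $pXp$ correspond to a subspace of $\cT$ which does not depend on $t$. Put $Y_i=\ell(X_i^\circ)+\Lambda(X_i^\circ)$. Let $\cP_n$ be the span of the vectors $Y_{i_1}\cdots Y_{i_k}\Omega$ with $0\le k\le n$, and let $\cP=\bigcup_n\cP_n$.

\begin{proposition}\label{prop:P}
The space $\cP$ is invariant under every $C(a)$. For every $t>1$, $W_t(\cP)$ is the algebra generated by $p,pX_1p,\dots,pX_dp$. Hence $N_t=M_t$ if and only if $\cP$ is dense in $(\cT,\|\cdot\|_t)$.
\end{proposition}

\begin{proof}
For $a\in A^\circ$ the definitions give
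\[
C(a)Y_i=\tau(aX_i^\circ)+C\big((aX_i^\circ)^\circ\big).
\]
By induction, $C(a)\cP_n\subseteq\cP_{n-1}$, where $\cP_{-1}=0$. By \eqref{fock}, the element $t\,pX_i^\circ p$ therefore acts on $\cP_n$ as $Y_i$ plus a map into $\cP_{n-1}$. A second induction shows that $W_t(\cP_n)$ is the space of polynomials of degree at most $n$ in the $pX_ip$. The last assertion follows because $N_t=M_t$ if and only if $L^2(N_t)=L^2(M_t)$.
\end{proof}

We have $\|f\|_s\le\|f\|_t$ for $s\le t$. So reversibility at time $t$ implies reversibility at all earlier times. We define $\theta=\theta(\mu)$ as the supremum of $1$ and the reversible times.

The next lemma says that, strictly before the critical time, the reconstruction obeys a chain rule.

\begin{lemma}\label{lem:chain}
Let $1<s<\theta$ and $\hat P=P_s\bar\otimes P_s^{\op}$. For $a\in A$ put
\[
\nabla a=(p\otimes p)(a\otimes1-1\otimes a)\in\hat P .
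\]
If $\zeta\in\cU(\hat P)$ satisfies $(\nabla X_i)\zeta=0$ for all $i$, then $(\nabla a)\zeta=0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $\delta:\mathrm{alg}(A,p)\to\hat P$ be the derivation with $\delta(a)=a\otimes1-1\otimes a$ for $a\in A$ and $\delta(p)=0$. Then $\nabla a=\delta(pap)$.

The element $\delta W_s(a_1\otimes\dots\otimes a_k)$ is a signed sum of $2k$ terms. Each is obtained by inserting $\otimes$ immediately before or after one of the letters $a_j$ in $s^kpa_1p^\circ\cdots a_kp$. By freeness, each of these insertions is a linear map on $(A^\circ)^{\otimes k}$ which preserves the inner product coming from $\tau$. Hence $\|\delta W_sf_k\|_2\le2k\|f_k\|_s$.

Choose a reversible time $t>s$ and put $\rho=\sqrt{(s-1)/(t-1)}<1$. By \eqref{norm},
\begin{equation}\label{smooth}
\|\delta W_sf\|_2\le\Big(\sum_{k\ge1}2k\rho^{k-1}\Big)\|f\|_t,\qquad f\in\cT .
\end{equation}
Let $\pi$ be the range projection of $\zeta$, so that $\delta(pX_ip)\pi=0$ for all $i$. The Leibniz rule and Proposition \ref{prop:P} give $(\delta W_sf)\pi=0$ for $f\in\cP$. Since $\cP$ is dense for $\|\cdot\|_t$, estimate \eqref{smooth} extends this to all $f\in\cT$. In particular $(\nabla a)\pi=0$ for all $a\in A$.
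\end{proof}

\begin{proof}[Proof of Theorem 1]
The first assertion was proved above. Assume that $A$ is diffuse, and fix a Haar unitary $u\in A$.

\emph{The upper bound.} Let $1<s<\theta$ and write $\hat\tau=\tau\otimes\tau$. The right support of each $\nabla X_i$ has trace at most $\hat\tau(p\otimes p)=s^{-2}$. So the projection $\pi$ onto the common kernel of the $\nabla X_i$ satisfies $\hat\tau(\pi)\ge1-d/s^2$. By Lemma \ref{lem:chain},
\[
(pu^n\otimes p)\pi=(p\otimes u^np)\pi\qquad\text{for all }n.
\]
The squared norms of these two vectors and their inner product are therefore equal:
\[
\hat\tau\big((u^{-n}pu^n\otimes p)\pi\big)=\hat\tau\big((p\otimes u^npu^{-n})\pi\big)=\hat\tau\big((pu^n\otimes pu^{-n})\pi\big).
\]
The elements $u^n$ are pairwise orthogonal, and so are the elements $u^{-n}p^\circ u^n$, $n\in\mathbb{Z}$. Hence, as $n\to\infty$, the three expressions tend to $s^{-1}\hat\tau((1\otimes p)\pi)$, to $s^{-1}\hat\tau((p\otimes1)\pi)$ and to $0$. It follows that $\pi\le q\otimes q$. Thus $1-d/s^2\le(1-1/s)^2$, which is $s\le(d+1)/2$.

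\emph{The index.} Suppose that $N_t\ne M_t$. Let $J=\cP^\perp\subseteq L^2(M_t)$, choose $0\ne j\in J$, and let $e_N$ be the projection onto $L^2(N_t)$. Note that $j\perp\Omega$. Every $\ell(a)^*$ preserves $\cP$, so $\ell(a)J\subseteq J$. The vectors $\xi_n=u^n\otimes j$, $n\ge1$, all have the same nonzero norm.

Consider the sequences which differ by a null sequence from a finite sum of sequences
\[
a_1\otimes\dots\otimes a_k\otimes(bu^n)^\circ\otimes j\in J,
\]
with fixed $k\ge0$, $a_i\in A^\circ$ and $b\in A$. Since $\tau(bu^n)\to0$ for every $b\in A$, formula \eqref{fock} shows that this class is invariant under every $pxp$. Therefore $e_N(m\xi_n)\to0$ for all $m\in W_t(\cT)$.

For $j_0\in\cT$ orthogonal to $\Omega$, the operators $W_t(u^n\otimes j_0)$ are uniformly bounded. Approximating $j$ by such a $j_0$ and using Kaplansky's density theorem, we get $e_N(m\xi_n)\to0$ for all $m\in M_t$. A finite Pimsner--Popa basis $(m_i)$ would give $\xi_n=\sum_im_ie_N(m_i^*\xi_n)\to0$, a contradiction.
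\end{proof}

We turn to short times, when $q$ is small. Linearly independent elements of $\cU$ then remain independent over the corner cut down by $q$.

\begin{lemma}\label{lem:dual}
Let $a_1,\dots,a_k\in\cU$ be linearly independent. For all $t$ close enough to $1$ there are $b_j,\tilde b_j\in\cU(P_t)$ such that
\[
b_j\,a_lq=\delta_{jl}\,q,\qquad qa_l\,\tilde b_j=\delta_{jl}\,q\qquad(1\le j,l\le k).
\]
\end{lemma}

\begin{proof}
Choose a positive $w\in A$, invertible in $\cU$, such that all the $wa_j$ are bounded. The scalar Gram matrix $[\tau(a_j^*w^2a_l)]$ is invertible. By \eqref{small} applied to $q$, the matrix $\Gamma=[qa_j^*w^2a_lq]$ differs from it by $O(\sqrt{\tau(q)})$ in $\Mat_k(qP_tq)$. So $\Gamma$ is invertible for $t$ near $1$, and we take $b_j=\sum_l(\Gamma^{-1})_{jl}\,qa_l^*w^2$. The $\tilde b_j$ are obtained by applying this to the $a_j^*$ and taking adjoints.
\end{proof}

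\begin{proposition}\label{prop:rigid}
If $X$ is rigid, then $N_t=M_t$ for all $t$ close enough to $1$.
\end{proposition}

\begin{proof}
We compare two copies of $X$ which have the same compression, and show that their difference solves the linearized relations.

\emph{Step 1: choices independent of $t$.} Let $r_\nu$ be relations witnessing rigidity. Let $E_0\subseteq\cA$ be spanned by the values at $X$ of all prefixes and suffixes of their monomials, and let $a_1,\dots,a_k$ be a basis of $E_0$. Expanding in this basis gives scalars $\gamma^\nu_{ijl}$ such that
\[
dr_\nu(T)=\sum_{i,j,l}\gamma^\nu_{ijl}\,a_jT_ia_l .
\]
Define a matrix $R$ with rows $(\nu,l)$ and columns $i$, and a matrix $K$ with rows $i$ and columns $(\nu,j)$, by
\[
R^\nu_{li}=\sum_j\gamma^\nu_{ijl}a_j,\qquad K^\nu_{ij}=\sum_l\gamma^\nu_{ijl}a_l .
\]
If $R\xi=0$ for some $\xi\in\cU^d$, then $T_i=\xi_i\otimes1$ is a first order solution, hence trivial. Since some $X_i$ is not scalar, this forces $\xi=0$. So $R^*R$ is invertible over $\cU$, and $R$ has a left inverse over $\cU$. In the same way, using $T_i=1\otimes\eta_i$, the matrix $K$ has a right inverse.

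Let $E_1$ be spanned by the products $va$, where $v$ is an entry of the left inverse of $R$ and $a\in E_0$. Let $E_2$ be spanned by the products $av$, where $v$ is an entry of the right inverse of $K$ and $a\in E_0$. Let $E=E_0+E_0E_1+E_2E_0$; here and below, products of subspaces denote linear spans. The space $E$ is finite dimensional. Take $t$ so close to $1$ that Lemma \ref{lem:dual} applies to a basis of $E$ extending $a_1,\dots,a_k$.

\emph{Step 2: two copies.} Let $\tilde P$ be the free product of two copies of $P_t$ with amalgamation over $N_t\oplus\bC q$. We mark the second copy by primes, and put $\cQ=q\,\cU(\tilde P)\,q$. Then $q'=q$, and $\Delta_i=X_i-X_i'$ satisfies $p\Delta_ip=0$. Hence
\[
\Delta_i=\Delta_iq+q\Delta_ip .
\]
Telescoping the equality $r_\nu(X)-r_\nu(X')=0$ gives
\begin{equation}\label{tele}
\sum_{i,j,l}\gamma^\nu_{ijl}\,a_j\Delta_ia_l'=0 .
\end{equation}
We rewrite this as
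\[
\sum_l\Big(\sum_iR^\nu_{li}\,\Delta_iq\Big)a_l'+\sum_ja_j\Big(\sum_iq\Delta_ip\,(K^\nu_{ij})'\Big)=0 .
\]
Multiplying on the right by $\tilde b_l'q$ shows that $\sum_iR^\nu_{li}\Delta_iq\in E_0\cQ$. Applying the left inverse of $R$, we get $\Delta_iq\in E_1\cQ$. Multiplying instead on the left by $qb_j$, and applying the right inverse of $K'$, we get $q\Delta_ip\in\cQ E_2'$.

Consequently there are finitely many linearly independent $m_n\in\cQ$, and elements $\xi_i^n\in E_1$ and $\eta_i^n\in E_2$, such that
\begin{equation}\label{Delta}
\Delta_i=\sum_n\big(\xi_i^n\,m_n+m_n(\eta_i^n)'\big).
\end{equation}

\emph{Step 3: using rigidity.} By Lemma \ref{lem:dual}, the linear map
\[
E\otimes E\otimes\cQ\to\cU(\tilde P),\qquad a\otimes b\otimes m\mapsto amb',
\]
is injective. Put $T^n_i=\xi^n_i\otimes1+1\otimes\eta^n_i$. Then $dr_\nu(T^n)\in E\otimes E$. By \eqref{tele} and \eqref{Delta}, the map above sends $\sum_ndr_\nu(T^n)\otimes m_n$ to $0$. So $dr_\nu(T^n)=0$ for all $\nu$ and $n$.

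By rigidity, $T^n_i=c_n(X_i\otimes1-1\otimes X_i)$ for some scalars $c_n$. With $m=\sum_nc_nm_n\in\cQ$, equation \eqref{Delta} becomes $X_i-X_i'=X_im-mX_i'$. Equivalently,
\[
X_i(1-m)=(1-m)X_i' .
\]
It follows that $a(1-m)=(1-m)a'$ for every $a\in\cA$. Since $pm=mp=0$, compressing by $p$ gives $pap=(pap)'$. By Section 2.2, $pap\in N_t$. These elements generate $M_t$.
\end{proof}

\begin{proposition}\label{prop:obst}
Let $\lambda\in\cU(A\bar\otimes A^{\op})$. Suppose that $T_i=(X_i\otimes1-1\otimes X_i)\lambda$ defines a nontrivial tuple of first order. Then $\theta(\mu)=1$.
\end{proposition}

\begin{proof}
The derivation $D(a)=(a\otimes1-1\otimes a)\lambda$ maps $\cA$ into $\cU\otimes\cU$. We claim that some $D(a)$ lies outside $\cU\otimes1+1\otimes\cU$.

Suppose instead that $D(a)=\xi_a\otimes1+1\otimes\eta_a$ for every $a\in\cA$. The Leibniz rule gives $\bar a\otimes\bar\eta_b+\bar\xi_a\otimes\bar b=0$ for all $a,b\in\cA$. Since $\cA\ne\bC$, there is a scalar $c$ with $\bar\xi_a=c\bar a$ and $\bar\eta_a=-c\bar a$ for all $a$. Thus
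\[
D(a)=c(a\otimes1-1\otimes a)+\varepsilon(a)1\otimes1,\qquad \varepsilon(a)\in\bC .
\]
The Leibniz rule now reads $\varepsilon(ab)1\otimes1=\varepsilon(b)a\otimes1+\varepsilon(a)1\otimes b$. Taking $a$ non-scalar gives $\varepsilon=0$. Then $T$ is trivial, and this contradiction proves the claim.

So for some $a\in\cA$ we can write
\[
D(a)=\xi\otimes1+1\otimes\eta+\sum_{j=1}^k\xi_j\otimes\eta_j,\qquad k\ge1,
\]
where each of the families $(1,\xi_1,\dots,\xi_k)$ and $(1,\eta_1,\dots,\eta_k)$ is linearly independent. Let $s$ be so close to $1$ that Lemma \ref{lem:dual} applies to both families.

The elements $p\xi_jq$ are then linearly independent. Indeed, if $v\in\mathrm{span}(\xi_j)$ and $pvq=0$, then $vq=q\cdot qvq$, and the lemma forces $v=0$. The same holds for the elements $q\eta_jp$. Take $\zeta=\lambda(q\otimes q)$. Since $pq=0$,
\[
(\nabla X_i)\zeta=(p\otimes p)T_i(q\otimes q)=0,\qquad (\nabla a)\zeta=\sum_jp\xi_jq\otimes q\eta_jp\ne0 .
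\]
By Lemma \ref{lem:chain}, $s\ge\theta$. Letting $s\downarrow1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part (1) is Proposition \ref{prop:rigid}. For (2), suppose that $X$ is not rigid, and take finitely many $r_\nu$ generating the ideal of relations. A nontrivial first order solution $T$ then defines a derivation of $\cA$ with $X_i\mapsto T_i$. This derivation is inner by hypothesis, so Proposition \ref{prop:obst} gives $\theta(\mu)=1$.
\end{proof}

\section{Groups and classical measures}

\begin{proof}[Proof of Theorem 3(1)]
By a linear change of variables we may work with the generators $u_g$, $g\in S$. We use the Cayley graph with edges $h\sim gh$. Right translations are automorphisms of this graph, so it has a cut vertex if and only if $e$ is one. This happens exactly when two elements of $S$ cannot be joined by a path avoiding $e$.

\emph{No cut vertex.} We show that $X$ is rigid. Let $T_g=\xi_g\otimes1+1\otimes\eta_g$. The relation $u_gu_{g^{-1}}=1$ linearizes to
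\[
T_gu_{g^{-1}}+u_gT_{g^{-1}}=0 .
\]
In $\bar\cU\otimes\bar\cU$ this says that $\bar\xi_g\otimes\bar u_{g^{-1}}+\bar u_g\otimes\bar\eta_{g^{-1}}=0$. Hence there are scalars $c(g)$ and $\varepsilon_g$ with
\[
T_g=c(g)\,u_g\otimes1-c(g^{-1})\,1\otimes u_g+\varepsilon_g\,1\otimes1 .
\]
Substituting back gives $\varepsilon_g1\otimes u_{g^{-1}}+\varepsilon_{g^{-1}}u_g\otimes1=0$, so $\varepsilon_g=0$.

Now let $e=h_0,h_1,\dots,h_n=e$ be a closed path, with $h_j=g_jh_{j-1}$ and $h_j\ne e$ for $0<j<n$. The relation $u_{g_n}\cdots u_{g_1}=1$ linearizes to
\[
\sum_{j=1}^n\Big(c(g_j)\,u_{h_{j-1}}^{-1}\otimes u_{h_{j-1}}-c(g_j^{-1})\,u_{h_j}^{-1}\otimes u_{h_j}\Big)=0 .
\]
The coefficient of $1\otimes1$ gives $c(h_1)=c(h_{n-1})$. We can choose one such path for each pair of elements $h_1,h_{n-1}$ of $S$. These finitely many relations force $c$ to be constant. So $X$ is rigid, and $\theta(\mu)>1$.

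\emph{A cut vertex.} After a right translation we find $g,h\in S$, with $gh\neq e$, such that $h$ separates $e$ from $gh$. Consider the functional
\[
\varphi(f)=\langle f_1,u_{gh}\rangle-\langle f_2,u_g\otimes u_h\rangle .
\]
It is nonzero, and it is continuous for every norm $\|\cdot\|_t$. By Proposition \ref{prop:P}, it suffices to show that $\varphi$ vanishes on $\cP$.

Let $f=Y_{g_n}\cdots Y_{g_1}\Omega$, where $Y_g=\ell(u_g)+\Lambda(u_g)$, and put $h_j=g_j\cdots g_1$. Then $f$ is a sum over the ways of cutting the path $e,h_1,\dots,h_n$ into consecutive pieces, none of which returns to its own starting point. Each piece contributes its increment as one tensor factor, with the first piece on the right.

Both coefficients in $\varphi(f)$ vanish unless $h_n=gh$. In that case the first coefficient is $1$ if the path never returns to $e$, and $0$ otherwise. For the second coefficient, the cut must be made at the last visit to $h$; such a visit exists by separation. So this coefficient is $1$ if the path does not return to $e$ before that visit, and $0$ otherwise. After that visit the path cannot reach $e$, again by separation. The two coefficients therefore agree, and $\theta(\mu)=1$.

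\emph{All generating sets.} The usual generating sets of $\mathbb{Z}$ and of a free product give Cayley graphs with cut vertices. Conversely, suppose that a Cayley graph has a cut vertex. Then $G$ acts on the tree of blocks and cut vertices. Edge stabilizers are trivial, because $G$ acts freely on the cut vertices. No vertex of the tree is fixed, since a fixed block would be the entire graph. By Bass--Serre theory \cite{Se}, $G$ is infinite cyclic or a nontrivial free product.
\end{proof}

\begin{proof}[Proof of Theorem 3(2)]
We may assume that the support of $\mu$ affinely spans $\bR^d$. If $d=1$, then $\theta(\mu)=1$ by Theorem 1. Let $d\ge2$.

We regard elements of $\cU\otimes\cU$ as functions of $(x,y)$, defined $\mu\times\mu$-almost everywhere. The commutation relations linearize to
\begin{equation}\label{wedge}
T(x,y)\wedge(x-y)=0 .
\end{equation}
Let $T(x,y)=\xi(x)+\eta(y)$ be a solution. For $i\ne j$, the $(i,j)$ component of \eqref{wedge} gives the following equality in $\bar\cU\otimes\bar\cU$:
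\[
\bar X_i\otimes\bar\eta_j-\bar X_j\otimes\bar\eta_i=\bar\xi_j\otimes\bar X_i-\bar\xi_i\otimes\bar X_j .
\]
The $\bar X_i$ are linearly independent. Therefore
\begin{equation}\label{span}
\bar\xi_i,\ \bar\eta_i\in\mathrm{span}(\bar X_i,\bar X_j)\qquad\text{for every }j\ne i .
\end{equation}
In particular, $T=B_1x+B_2y+b$ for some complex matrices $B_1,B_2$ and a vector $b$. The part of \eqref{wedge} that is bilinear in $x$ and $y$ must vanish identically:
\begin{equation}\label{bil}
B_1x\wedge y+x\wedge B_2y=0\qquad(x,y\in\bR^d).
\end{equation}
Taking $y=x$ gives $B_1x\wedge x=B_2x\wedge x$. What remains of \eqref{wedge} then says that
\[
F(x)=(B_1x+b)\wedge x
\]
is constant on the support of $\mu$.

Suppose that $d\ge3$. By \eqref{span}, $B_1$ and $B_2$ are diagonal. By \eqref{bil}, $(B_1)_{ii}+(B_2)_{jj}=0$ for $i\ne j$, so $B_1=-B_2=cI$. Then $b\wedge x$ is constant on the support, which forces $b=0$. Thus $T$ is trivial.

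Suppose that $d=2$ and that the support lies on no conic. Then the real and imaginary parts of $F$ are constant on all of $\bR^2$. So $b=0$ and $B_1=cI$, and \eqref{bil} gives $B_2=-cI$. Again $T$ is trivial. In both cases $X$ is rigid, and $\theta(\mu)>1$.

Finally, suppose that $d=2$ and that a real polynomial $H$ of degree $2$ vanishes on the support. Let $T(x,y)$ be the gradient of $H$ at $(x+y)/2$, rotated by a right angle. This is an affine function of $(x,y)$, so it is of first order. It is nonzero and symmetric in $x$ and $y$, so it is nontrivial. Since
\[
0=H(x)-H(y)=\big\langle(\operatorname{grad}H)\big(\tfrac{x+y}2\big),\,x-y\big\rangle,
\]
it satisfies \eqref{wedge}. As $\mu$ is atomless, $x\ne y$ almost everywhere. Hence $T=(x-y)\lambda(x,y)$ for a measurable function $\lambda$, and Proposition \ref{prop:obst} gives $\theta(\mu)=1$.

For the last assertion, Dykema's formulas \cite{Dy1,Dy2} give $P_t\cong L(F_r)$ with $r=1+2(t-1)/t^2$. They also give $M_t\cong L(F_{1+t^2(r-1)})=L(F_{2t-1})$.
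\end{proof}

\begin{proof}[Proof of the Corollary]
A group with property (T) is neither infinite cyclic nor a nontrivial free product, so $\theta(\mu)>1$. The factor $A=L(G)$ has property (T) \cite{CJ} and is irreducible in $P_t$. Choose a projection $f\in A$ of trace $1/t$. For $1<t<\theta(\mu)$ we have $N_t=M_t\cong fP_tf$. This factor contains the irreducible property (T) subfactor $B_t=fAf$.

We use two consequences of the rigidity theorems for free products in \cite[Theorems 1.1, 4.3 and 5.1]{IPP}:
\begin{itemize}
\item[(a)] a unitary $w\in fP_tf$ with $wB_tw^*\subseteq B_t$ belongs to $B_t$;
\item[(b)] an irreducible II$_1$ subfactor of $fP_tf$ with property (T) is unitarily conjugate into $B_t$.
\end{itemize}
To recall why (b) holds, such a subfactor intertwines into $A$ or into $\bC^2$, and the second option is impossible for a diffuse algebra. The relative commutant of a diffuse subalgebra of a corner of $A$ lies in $A$. Irreducibility and factoriality then turn the intertwiner into a unitary conjugacy.

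Suppose that $N_s\cong N_t$, and identify the two factors. By (b) there are unitaries $v,w$ with $vB_sv^*\subseteq B_t$ and $wB_tw^*\subseteq B_s$. By (a), $wv\in B_s$, so both inclusions are equalities. Thus $B_s\cong B_t$, which means that $s/t$ is in the fundamental group of $A$. This group is countable \cite{Co}.
\end{proof}

\section{Free power sums}

We use the following result of Mai, Speicher and Yin \cite{MSY}. Let $x_1,\dots,x_n$ be free selfadjoint variables with atomless laws, generating $M$. Then every full square matrix of non-commutative polynomials evaluates at $(x_1,\dots,x_n)$ to an invertible matrix over $\cU(M)$. Here a $k\times k$ matrix is \emph{full} if it is not the product of a $k\times(k-1)$ and a $(k-1)\times k$ polynomial matrix.

\begin{proof}[Proof of Theorem 4]
(1) In $\Mat_n(M)$, consider $x=\mathrm{diag}(x_1,\dots,x_n)$ and the Vandermonde matrix $V=[x_i^k]$, where $1\le i\le n$ and $0\le k\le n-1$. The polynomial matrix defining $V$ is invertible at distinct scalars, so it is full. Hence $V$ is invertible over $\cU(M)$.

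Put $H_j=V^*x^jV=[\sigma_{k+l+j}]_{k,l}$. Both $H_0$ and $H_1$ belong to $\Mat_n(N)$. In the polar decomposition $V=UH_0^{1/2}$, the matrix $U$ is unitary. The operator
\[
U^*xU=H_0^{-1/2}H_1H_0^{-1/2}
\]
is bounded and affiliated with $\Mat_n(N)$, so it belongs to $\Mat_n(N)$. Then so does $H_j=H_0^{1/2}(U^*xU)^jH_0^{1/2}$, whose $(0,0)$ entry is $\sigma_j$.

(2) If two of the laws coincide, exchanging the two variables is a nontrivial automorphism of $M$ which fixes $N$ pointwise. Suppose now that the laws are distinct.

The algebra $\tilde N=U\,\Mat_n(N)\,U^*$ contains $x$. It also contains $\Sigma_k=V(\sigma_ke_{00})V^*$, which is the matrix with all entries equal to $\sigma_k$. So it contains the uniformly bounded averages
\[
\frac1L\int_0^Le^{\mathrm{i}\omega x}\,\Sigma_k\,e^{-\mathrm{i}\omega x}\,d\omega,\qquad L>0 .
\]
Let $A_i=W^*(x_i)$. For $i\ne j$, the $A_i$--$A_j$ bimodule $L^2(M)$ is a multiple of $L^2(A_i)\otimes L^2(A_j)$. The $A_i$--$A_i$ bimodule $L^2(M)\ominus L^2(A_i)$ is a multiple of $L^2(A_i)\otimes L^2(A_i)$. On these bimodules, averaging is multiplication by the function $L^{-1}\int_0^Le^{\mathrm{i}\omega(\alpha-\beta)}d\omega$ of the two spectral variables $\alpha,\beta$. As the laws are atomless, this function tends to $0$ almost everywhere when $L\to\infty$. Hence the averages converge in $L^2$ to
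\[
\mathrm{diag}\big(E_{A_i}(\sigma_k)\big)=x^k+\tau(\sigma_k)-\mathrm{diag}\big(\tau(x_i^k)\big).
\]
It follows that $\mathrm{diag}(\tau(x_i^k))\in\tilde N$ for all $k$. The laws are distinct and compactly supported, so these scalar matrices generate all the diagonal matrix units $e_{ii}$. Therefore
\[
V^*e_{ii}V=H_0^{1/2}\,U^*e_{ii}U\,H_0^{1/2}\in\Mat_n(N).
\]
The $(0,1)$ entry of this matrix is $x_i$. So $N=M$.

(3) Let the laws be equal, and let $\mu_d$ be the distribution of $(x_1,x_1^2,\dots,x_1^d)$. By Section 2.2, $\mu_d$ is reversible at time $n$ if and only if $W^*(\sigma_1,\dots,\sigma_d)$ contains all the power sums. By (1) this holds for $d=2n-1$, so $\theta(\mu_{2n-1})\ge n$. Theorem 1 gives the opposite inequality. It also gives $\theta(\mu_{2n-2})\le n-\frac12$, so the first $2n-2$ power sums do not suffice.
\end{proof}

\end{document}
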